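\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The bitangent matrix and its square root]{Plane quartics: the bitangent matrix and its entrywise square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a construction of Hesse, revisited by Plaumann, Sturmfels and Vinzant, the $28$ bitangents of a smooth plane quartic fit into a symmetric $8\times8$ matrix of rank four. Dalla Piazza, Fiorentino and Salvati Manni showed that the bitangents and a level two structure determine this matrix up to diagonal congruence, and computed it by means of theta identities. We give a short proof of their theorem, which uses neither these identities nor Hesse's construction. On the curve, suitably scaled square roots of the bitangents form a skew-symmetric matrix of rank two, and the bitangent matrix is obtained by squaring its entries. A single application of Cramer's rule then gives all the coefficients.
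\end{abstract}
\maketitle

\section{Introduction}

A smooth complex plane quartic $C$ has $28$ bitangents, and it has been known since the nineteenth century that they carry enough information to rebuild the curve. Aronhold recovered $C$ from certain sets of seven of them, now called Aronhold systems. Caporaso and Sernesi \cite{CS} showed that the unlabelled set of bitangents determines a general quartic, and Lehavi \cite{Le} did the same for every smooth one.

The bitangents are also tied to determinantal representations. Hesse \cite{He} wrote the equation of $C$, in $36$ inequivalent ways, as $\det A(z)=0$, with $A(z)$ a symmetric $4\times4$ matrix of linear forms. The net of quadrics defined by $A(z)$ has eight base points in $\PP^3$, a Cayley octad. If their coordinates are the rows of $X$, then $X\,A(z)\,{}^tX$ has rank four and zero diagonal, and its other entries are equations of the bitangents. This is the \emph{bitangent matrix} of Plaumann, Sturmfels and Vinzant \cite{PSV}; see also \cite[Chapter 6]{Do}.

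Dalla Piazza, Fiorentino and Salvati Manni \cite{DFS} went in the opposite direction. The gradients of the odd theta functions give equations $b_{ij}$ of the bitangents, and a level two structure arranges them in a symmetric $8\times8$ array. The main theorem of \cite{DFS} says that there are coefficients $c_{ij}$, unique up to diagonal congruence, for which $(c_{ij}b_{ij})$ has rank four, and that every minor of order four then defines $C$. The coefficients are explicit modular functions. In that proof four blocks of order five are computed, made symmetric by Jacobi's derivative formula, and glued together. Six more entries are then determined, and Riemann's theta relations are used to check consistency.

The purpose of this note is to prove the same theorem (Theorem \ref{main}) without these computations. For existence, we scale the square roots of the bitangents so that on $C$
\[
\sqrt{c_{jk}b_{jk}}=\frac{x_jy_k-x_ky_j}{s}.
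\]
Only two rows have to be scaled, and the Riemann--Roch theorem shows that this can be done. The squares of these expressions visibly form a matrix of rank at most three on $C$, and a degree count gives rank four on the plane. For uniqueness, we compare two rows of a linear relation among five columns. This gives one formula, \eqref{ratio}, from which all the coefficients are read off.

In \cite{DFS} the relations among the columns are taken from the outset to have coefficients independent of $z$. We derive this from the rank condition (Lemma \ref{constant}). Besides Riemann--Roch, the proof uses only the standard properties of theta gradients stated in Section \ref{theta}, B\'ezout's theorem and the degree of the dual curve. It applies to every smooth quartic, including those with hyperflexes.

\section{Acknowledgments}

The theorem, and the idea of applying Cramer's rule to the rows of a block of order five, come from \cite{DFS}. The three-term relation among products of square roots of bitangents is Riemann's; see \cite{We} and \cite{Fi}, where Corollary \ref{nozero} below can also be found. Passing from the rank of a matrix along a curve to the divisibility of its minors is the device behind Dixon's method \cite{Di}, cf.\ \cite[Section 2]{PSV}. The pairs $(x_j,y_j)$ are an elementary counterpart of the eight maximal line subbundles of the Aronhold bundle studied by Pauly \cite{Pa}. Relations among determinants of bitangents were studied at length by Frobenius \cite{Fr}, and no priority over the classical literature is claimed for individual identities.

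\section{Aronhold systems}\label{aronhold}

This section fixes the labelling of the characteristics. A characteristic $n=(n',n'')\in\F_2^3\times\F_2^3$ is even or odd according as $q(n)=n'\cdot n''$ is $0$ or $1$. There are $28$ odd ones. Let $\langle a,b\rangle=q(a+b)+q(a)+q(b)$ be the symplectic form. A triple $a,b,c$ is \emph{azygetic} if
\begin{equation}\label{azy}
q(a)+q(b)+q(c)+q(a+b+c)=\langle a+b,a+c\rangle=1,
\end{equation}
and eight characteristics form a \emph{fundamental system} if all their triples are azygetic.

We fix an even characteristic $m=n_0$ and a corresponding \emph{Aronhold set}, that is, odd characteristics $n_1,\dots,n_7$ such that $n_0,\dots,n_7$ is a fundamental system. Indices run over $\{0,\dots,7\}$ unless otherwise stated. For a set $S$ of indices of even cardinality put
\[
n_S=m+\sum_{i\in S}n_i .
\]
By \eqref{azy}, $n_{ij}=m+n_i+n_j$ is odd for $i\ne j$. Moreover
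\begin{equation}\label{pairing}
\langle m+n_S,\,m+n_T\rangle=|S\cap T| \bmod 2,
\end{equation}
since both sides are bilinear in $S,T$ and agree on the sets $\{0,i\}$. So $n_S=n_T$ forces $S$ and $T$ to be equal or complementary, and the converse follows by counting. In particular the $n_{ij}$ with $i<j$ are the $28$ odd characteristics.

\section{Theta functions}\label{theta}

Let $\tau$ be a period matrix of a smooth plane quartic $C$. We take the normalized holomorphic differentials as coordinates $z=(z_1,z_2,z_3)$ of the plane, so that linear forms are identified with sections of the canonical bundle $K$. Let $f(z)=0$ be an equation of $C$. Representing characteristics by vectors with entries $0$ and $1$, we write $\theta_n(\tau,\zeta)$ for the theta function with characteristic $n$, and set
\[
b_{ij}=b_{ji}=\sum_{r=1}^3\frac{\partial\theta_{n_{ij}}}{\partial \zeta_r}(\tau,0)\,z_r\qquad(i\ne j).
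\]
The half periods give a group isomorphism $n\mapsto\varepsilon(n)$ from $\F_2^6$ to the group of line bundles on $C$ with trivial square. We use the following classical consequence of Riemann's singularity theorem (cf.\ \cite[Section 4]{Fi}).

\begin{prop}\label{riemann}
There is a line bundle $\Delta$ with $\Delta^2\cong K$ such that, for each odd $n$, the space $H^0(\Delta\otimes\varepsilon(n))$ has dimension one, and the linear form $\sum_r(\partial\theta_n/\partial\zeta_r)(\tau,0)z_r$ is the square of a generator. These linear forms define the $28$ bitangents of $C$.
\end{prop}

Put $\kappa=\Delta\otimes\varepsilon(m)$ and $\eta_i=\varepsilon(n_i)$, fix isomorphisms $\kappa^2\cong K$ and $\eta_i^2\cong\mathcal O_C$, and let
\[
\kappa_{ij}=\kappa\otimes\eta_i\otimes\eta_j .
\]
Thus, for $i\neq j$, the square of any nonzero section of $\kappa_{ij}$ is a nonzero multiple of $b_{ij}$. \emph{Nonzero sections belonging to different pairs $\{i,j\}$ have no common zero}, because $C$ has only one tangent line at each point.

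For distinct $i,j,k,l$ we denote the determinant of the coefficients of three linear forms in row $i$ by
\[
D_i(j,k,l)=\det(b_{ij},b_{ik},b_{il}).
\]
These Jacobian determinants are holomorphic in $\tau$. By the theta transformation law \cite{Ig1}, they all transform under Igusa's group $\Gamma_3(4,8)$ with the same factor of automorphy, of weight $5/2$.

\section{The bitangent matrix}\label{existence}

In this section we construct the matrix and describe its minors.

\begin{definition}
A symmetric $8\times8$ matrix $M$ is \emph{admissible} if $M_{ii}=0$ and $M_{ij}=c_{ij}b_{ij}$ with $c_{ij}\in\C^*$ for $i\ne j$. Its \emph{rank} is its rank over the field $\C(z_1,z_2,z_3)$.
\end{definition}

For sets $I,J$ of four indices, let $M_{I,J}$ be the minor with rows $I$ and columns $J$. If $I=\{i,j,k,l\}$ and
\[
u=M_{ij}M_{kl},\qquad v=M_{ik}M_{jl},\qquad w=M_{il}M_{jk},
\]
then expanding the determinant gives
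\begin{equation}\label{principal}
M_{I,I}=(u+v-w)^2-4uv .
\end{equation}
This is not zero, since $uv$ defines four distinct lines and so is not a square. Hence an admissible matrix has rank at least four. If its rank is exactly four, the symmetric matrix $\bigwedge^4M$ has rank one, so that
\begin{equation}\label{mixed}
M_{I,J}^2=M_{I,I}\,M_{J,J}\ne0\qquad\text{for all }I,J.
\end{equation}

\begin{prop}\label{exists}
There is an admissible matrix $L$ of rank four, all of whose minors of order four are nonzero constant multiples of $f$.
\end{prop}

\begin{proof}
Choose nonzero sections $s$ of $\kappa_{01}$ and, for $j\ge2$, $x_j$ of $\kappa_{0j}$ and $y_j$ of $\kappa_{1j}$. Let $j\geq3$, and let $t$ be a nonzero section of $\kappa_{2j}$. The products
\[
x_2y_j,\qquad x_jy_2,\qquad st
\]
are sections of $\kappa_{01}\otimes\kappa_{2j}$. This bundle has degree four, and it is not $K$ because $\kappa_{01}\not\cong\kappa_{2j}$. By Riemann--Roch its space of sections has dimension two. No two of the three products are proportional, as their zeros differ. They therefore satisfy a linear relation with three nonzero coefficients, and we can rescale $y_j$ so that $s$ divides $x_2y_j-x_jy_2$. Do this for each $j\ge3$. Since $x_2$ and $s$ have no common zero, the identity
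\[
x_2(x_jy_k-x_ky_j)=x_j(x_2y_k-x_ky_2)-x_k(x_2y_j-x_jy_2)
\]
shows that $s$ divides $x_jy_k-x_ky_j$ for all $j,k\ge2$.

Now put $(x_0,y_0)=(0,-s)$ and $(x_1,y_1)=(s,0)$. For all $j,k$,
\[
\sigma_{jk}=\frac{x_jy_k-x_ky_j}{s}
\]
is a holomorphic section of $\kappa_{jk}$. It is nonzero for $j\ne k$. Indeed $\sigma_{01}=s$, and $\sigma_{0k}=x_k$, $\sigma_{1k}=y_k$ for $k\geq 2$, while for distinct $j,k\ge2$ the products $x_jy_k$ and $x_ky_j$ have different zeros. Hence the linear forms $L_{jk}=\sigma_{jk}^2$ make up an admissible matrix $L$.

Near a point of $C$ where $s\neq0$, trivialize $\kappa$, and trivialize each $\eta_i$ by a section with square $1$. Our sections become functions, and
\[
s^2L_{jk}=x_j^2\cdot y_k^2-2\,x_jy_j\cdot x_ky_k+y_j^2\cdot x_k^2
\]
expresses $L$ at this point as a sum of three matrices of rank at most one. So the minors of order four vanish on $C$. Being quartic forms, they are constant multiples of $f$.

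A minor of order five is then equal to $\ell f$ for some linear form $\ell$, by expansion along a row. Its partial derivatives are linear combinations of minors of order four, so $f$ divides $\ell\,\partial f/\partial z_r$ for every $r$. As $f$ is irreducible of degree four, $\ell=0$. Thus $L$ has rank four, and by \eqref{mixed} no minor of order four is zero.
\end{proof}

\begin{corollary}\label{nozero}
For distinct $i,j,k,l$, the conics $b_{ij}b_{kl}$, $b_{ik}b_{jl}$, $b_{il}b_{jk}$ have no common zero in $\PP^2$. In particular $D_i(j,k,l)\ne0$.
\end{corollary}

\begin{proof}
By \eqref{principal} applied to $L$, a common zero would be a singular point of $C$.
\end{proof}

\section{Determining the coefficients analytically}\label{uniqueness}

Let $M=(c_{ij}b_{ij})$ now be \emph{any} admissible matrix of rank four, with columns $V_0,\dots,V_7$. We first show that the relations among the columns do not depend on $z$, and then use them to compute the $c_{ij}$.

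\begin{lemma}\label{constant}
Any five columns of $M$ satisfy a linear relation whose coefficients are nonzero constants.
\end{lemma}

\begin{proof}
By \eqref{mixed} and unique factorization, $M_{I,I}=g\,p_I^2$, where the $p_I$ are forms and $g$ is a squarefree form independent of $I$, of degree $0$, $2$ or $4$. We exclude the first two cases. By Corollary \ref{nozero}, the conics $u,v,w$ in \eqref{principal} have no common zero.

If $\deg g=0$, we may take $g=1$. By \eqref{principal}, $(u:v:w:p_I)$ is then a nonconstant morphism from $\PP^2$ to a smooth quadric surface $\PP^1\times\PP^1$. This is impossible, since every morphism $\PP^2\to\PP^1$ is constant.

If $\deg g=2$, restrict \eqref{principal} to the line $b_{ij}=0$, where it reads $g\,p_I^2=(v-w)^2$. The right side is not identically zero on the line, for otherwise a zero of $v$ on it would be a common zero of $u,v,w$. So $g$ restricts to a square on each of the $28$ bitangents. The lines on which $g$ is a square form a conic in the dual plane, defined by the adjugate of the matrix of $g$; this adjugate is nonzero because $g$ is squarefree. But the dual curve of $C$ is irreducible of degree $4\cdot3=12$, so by B\'ezout's theorem at most $24$ of its points lie on a conic.

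Hence $\deg g=4$ and the $p_I$ are constants. By \eqref{mixed}, every $M_{I,J}$ is a nonzero constant multiple of $g$. Since $M$ has rank four, Cramer's rule gives a relation among any five columns whose coefficients are, up to sign, minors of order four. It remains to divide this relation by $g$.
\end{proof}

Congruence by $\operatorname{diag}(d_0,\dots,d_7)$ replaces $c_{ij}$ by $d_id_jc_{ij}$. Taking $d_0^2=c_{12}/(c_{01}c_{02})$ and $d_j=1/(d_0c_{0j})$ for $j\ge1$, we may assume
\begin{equation}\label{normal}
c_{01}=\dots=c_{07}=c_{12}=1 .
\end{equation}
Let $i,j,k,h\in\{1,\dots,7\}$ be distinct, and let $\sum\alpha_rV_r=0$ be the relation among the columns $0,i,j,k,h$ given by Lemma \ref{constant}. Its rows $0$ and $i$ are
\begin{align*}
\alpha_ib_{0i}+\alpha_jb_{0j}+\alpha_kb_{0k}+\alpha_hb_{0h}&=0,\\
\alpha_0b_{i0}+\alpha_jc_{ij}b_{ij}+\alpha_kc_{ik}b_{ik}+\alpha_hc_{ih}b_{ih}&=0 .
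\end{align*}
Apply $\det(b_{0i},\,\cdot\,,b_{0h})$ to the first and $\det(b_{i0},\,\cdot\,,b_{ih})$ to the second:
\begin{align*}
\alpha_jD_0(i,j,h)&=-\alpha_kD_0(i,k,h),\\
\alpha_jc_{ij}D_i(0,j,h)&=-\alpha_kc_{ik}D_i(0,k,h).
\end{align*}
No factor here is zero, and dividing we find
\begin{equation}\label{ratio}
\frac{c_{ij}}{c_{ik}}=R_i(j,k):=\frac{D_0(i,j,h)\,D_i(0,k,h)}{D_0(i,k,h)\,D_i(0,j,h)} .
\end{equation}
Since such a matrix $M$ exists, the right side does not depend on the auxiliary index $h$. With the convention $R_i(j,j)=1$, equations \eqref{normal} and \eqref{ratio} give every coefficient:
\begin{equation}\label{coefficients}
\begin{aligned}
c_{0j}&=1 &&(1\le j\le 7),\\
c_{1j}&=R_1(j,2) &&(2\le j\le 7),\\
c_{ij}&=R_i(j,1)\,R_1(i,2)\quad &&(2\le i<j\le7).
\end{aligned}
\end{equation}
This brings us to the theorem of \cite{DFS}.

\begin{theorem}\label{main}
Let $\tau$ be a period matrix of a smooth plane quartic $C$, and fix an even characteristic and a corresponding Aronhold set. Up to congruence by invertible diagonal matrices, there is exactly one symmetric matrix $L(\tau,z)=(c_{ij}b_{ij})$ of rank four with zero diagonal and with all $c_{ij}\in\C^*$ for $i\neq j$. Each of its minors of order four is an equation of $C$.

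The coefficients may be taken to be \eqref{coefficients}. They are then modular functions for $\Gamma_3(4,8)$, holomorphic and nowhere zero on the locus of period matrices of smooth plane quartics.
\end{theorem}

\begin{proof}
Proposition \ref{exists} gives such a matrix, with the stated property of the minors, and diagonal congruence preserves this property. We have just seen that every admissible matrix of rank four is diagonally congruent to the one given by \eqref{coefficients}. The last assertion holds because \eqref{ratio} has as many Jacobian determinants in the numerator as in the denominator, and none of them vanishes on that locus, by Corollary \ref{nozero}.
\end{proof}

\begin{remark}
In \cite{DFS} the coefficients are also listed, up to sign, in terms of theta constants. This plays no part in the proof above, but \eqref{ratio} reduces the list to one formula. For a set $S$ of four indices write $\theta_S=\theta_{n_S}(\tau,0)$, so that complementary sets give the same theta constant. Then, for $1\le i<j\le7$,
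\begin{equation}\label{thetaformula}
c_{ij}=\pm\frac{\Theta_{ij}}{\Theta_{12}},\qquad\text{where}\quad
\Theta_{ij}=\prod_{\substack{\{i,j\}\subset S\subset\{1,\dots,7\}\\ |S|=4}}\theta_S .
\end{equation}

To see this, recall Jacobi's derivative formula in genus three \cite{Ig2}: if three odd and five even characteristics form a fundamental system, the Jacobian determinant of the odd ones is $\pm\pi^3$ times the product of the five even theta constants. The seven sets $\{i,j\}$, $\{i,k\}$, $\{i,l\}$ and $\{j,k,l,r\}$, with $r\notin\{i,j,k,l\}$, meet pairwise in an odd number of elements. By \eqref{pairing} their characteristics form a fundamental system together with $m$, whence
\[
D_i(j,k,l)=\pm\pi^3\,\theta_m(\tau,0)\prod_{r\notin\{i,j,k,l\}}\theta_{\{j,k,l,r\}} .
\]
Substituting in \eqref{ratio} and cancelling, we get
\[
R_i(j,k)=\pm\prod_{r\notin\{0,i,j,k,h\}}
\frac{\theta_{\{i,j,h,r\}}\,\theta_{\{0,k,h,r\}}}{\theta_{\{i,k,h,r\}}\,\theta_{\{0,j,h,r\}}} .
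\]
Replace the sets containing $0$ by their complements. The numerator becomes the product of the six $\theta_S$ with $i,j\in S$ and $0,k\notin S$, and the denominator is the same with $j$ and $k$ exchanged. So $R_i(j,k)=\pm\Theta_{ij}/\Theta_{ik}$, and \eqref{thetaformula} follows from \eqref{coefficients}, which also fixes the signs.
\end{remark}

The first four rows and columns of $L(\tau,z)$ give back Hesse's determinantal representation.

\begin{corollary}
The quartic $C$ has equation $\det Q(\tau,z)=0$, where
\[
Q(\tau,z)=\begin{pmatrix}
0&b_{01}&b_{02}&b_{03}\\
b_{01}&0&b_{12}&R_1(3,2)\,b_{13}\\
b_{02}&b_{12}&0&R_2(3,1)\,b_{23}\\
b_{03}&R_1(3,2)\,b_{13}&R_2(3,1)\,b_{23}&0
\end{pmatrix}.
\]
Any symmetric determinantal representation $A(z)$ of $C$ whose bitangent matrix $X\,A(z)\,{}^tX$ is admissible is congruent to $Q(\tau,z)$.
\end{corollary}

\begin{proof}
The matrix $Q$ is the upper left block of $L$, which proves the first claim. If $X\,A\,{}^tX$ is admissible, it has rank four, so it is diagonally congruent to $L$. Comparing upper left blocks gives $Q=U\,A\,{}^tU$ for a constant matrix $U$, which is invertible because $\det Q\neq0$.
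\end{proof}

By \eqref{principal}, the equation $\det Q=0$ is Riemann's model of the quartic. Its coefficients were expressed through Jacobian determinants by Gu\`ardia \cite{Gu}.

\end{document}
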